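\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Gh}{\operatorname{Gh}}
\newcommand{\Rees}{\operatorname{Rees}}
\newcommand{\core}{\operatorname{core}}
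\newcommand{\Spec}{\operatorname{Spec}}

\title{Uniqueness of generalized W-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the algebra attached to any admissible pair of subalgebras of a simple Lie algebra is the usual finite W-algebra. This answers a question of Premet. We obtain the same result for affine W-algebras at every level. Our main tool is a normal form for the BRST charge, which we dress like an odd Lax operator. It also identifies iterated Drinfeld--Sokolov reductions in all types, under an explicit condition on the order of the steps. In particular, every orthogonal or symplectic W-algebra is obtained by reducing along its Jordan blocks in decreasing order. Examples for $\mathfrak{sl}_3$ and $\mathfrak{sp}_6$ show that the hypotheses cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{P02}, Premet attached to a nilpotent element $f$ of a complex simple Lie algebra $\g$ an associative algebra $U(\g,f)$, the finite W-algebra. It is the quantum Hamiltonian reduction of $U(\g)$ by a nilpotent subalgebra $\m$ at the character $\chi=(f|\,\cdot\,)$. Its affine counterpart $\cW^k(\g,f)=H_f(V^k(\g))$, constructed in \cite{KRW,KW}, quantizes the reduction of Drinfeld and Sokolov \cite{DS}. Both definitions involve choices. Gan and Ginzburg \cite{GG} and Brundan and Goodwin \cite{BG} showed that all choices coming from good gradings lead to the same finite W-algebra. For the affine case, see \cite{AKM,GJ25}.

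\vskip 2mm

Many other subalgebras can be used. Let $\g=\bigoplus_{j\in\Q}\g_j$ be any grading with $f\in\g_{-1}$. A pair $(\m,\n)$ of graded subalgebras is called \emph{admissible} if
\begin{enumerate}
\item[(A-1)] $\g_{\geq1}\subset\m\subset\n\subset\g_{>0}$ and $[\n,\m]\subset\m$,
\item[(A-2)] $\chi([\n,\m])=0$,
\item[(A-3)] $\n\cap\g^f=0$,
\item[(A-4)] $\dim\m+\dim\n=\dim\g-\dim\g^f$.
\end{enumerate}
Up to rescaling the grading, this is the definition of Sadaka \cite{S16}, who writes (A-2) in the equivalent form $\m^\perp\cap[\g,f]=[\n,f]$. When $\m=\n$, we call $\m$ an admissible subalgebra. The pair defines the algebra
\[
U(\m,\n)=\big(U(\g)/I_\m\big)^{\ad\n},\qquad I_\m=\textstyle\sum_{a\in\m}U(\g)(a-\chi(a)).
\]
Premet asked whether an admissible subalgebra always gives back $U(\g,f)$. Sadaka studied this question in \cite{S12,S16} and extended it to pairs. She introduced an equivalence relation on admissible pairs under which $U(\m,\n)$ is invariant, and deduced a positive answer for $b$-optimal gradings and for some particular nilpotent elements. Affine analogues of these algebras were proposed by He \cite{He}. To our knowledge the general question has remained open.

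\vskip 2mm

A related problem concerns iterated reductions. If $f_1$ and $f_2$ belong to commuting $\mathfrak{sl}_2$-triples, one can reduce $\cW^k(\g,f_1)$ once more, with respect to $f_2$. Creutzig, Fasquel, Linshaw and Nakatsuka \cite{CFLN} conjectured that all W-algebras of type $A$ arise from such steps, one Jordan block at a time. The analogous statement in types $B$, $C$ and $D$ underlies the program of \cite{CKL}. Genra and Juillard \cite{GJ24,GJ25} proved reduction by stages under compatibility conditions on two good gradings. Butson and Nair \cite{BN} compared W-algebras of type $A$ by inverse reduction.

\vskip 2mm

In this paper, we treat both problems with a method that has a parallel in the work of Carpentier and Suh \cite{CS} on supersymmetric integrable systems. They consider reductions by pairs subject to (A-1)--(A-3), for an arbitrary grading, and they normalize an odd Lax operator twice. A gauge transformation first brings it to a canonical form. It is then dressed, order by order, with the help of an odd element $\Lambda$ whose square is semisimple. Our odd operator is the BRST charge. The canonical form gives the generators of the reduced algebra, and the dressing shows that their relations do not depend on the subalgebras used.

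\vskip 2mm

In Section \ref{Sec:def}, we expand a vertex algebra around a point of its associated variety and split off a $\beta\gamma$-system. In Section \ref{Sec:red}, we define the vertex algebra $\cW^k(\m,\n)$ by the complex of \cite{KRW}, which makes sense when $[\n,\n]\subset\m$, and we prove that it is freely generated. The dressing is carried out in Section \ref{Sec:dress}, where we obtain the following two theorems.

\begin{theorem}\label{Thm:A}
Let $(\m,\n)$ be an admissible pair for a nilpotent element $f$ of a simple Lie algebra $\g$.
\begin{enumerate}
\item The algebra $U(\m,\n)$ is isomorphic to $U(\g,f)$.
\item If $[\n,\n]\subset\m$, for instance if $\m=\n$, then $\cW^k(\m,\n)\simeq\cW^k(\g,f)$ for every $k\in\C$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Thm:B}
Let $f_1,f_2$ belong to commuting $\mathfrak{sl}_2$-triples of a simple Lie algebra $\g$. Suppose that every irreducible summand $\C^p\otimes\C^q$ of the $\mathfrak{sl}_2\times\mathfrak{sl}_2$-module $\g$ with $p\geq2$ satisfies $q\leq p+1$. Then the number of these summands with $q=p+1$ is an even number $2\ell$, and for every $k\in\C$
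\[
H_{f_2}\big(\cW^k(\g,f_1)\big)\simeq\cW^k(\g,f_1+f_2)\otimes(\beta\gamma)^{\otimes\ell}.
\]
If $\ell=0$, the isomorphism identifies the currents attached to the centralizer of the two triples.
\end{theorem}

The orthogonal and symplectic versions of the conjecture of \cite{CFLN} follow (Corollary \ref{Cor:BCD}). Our proof of Theorem \ref{Thm:A} does not decide whether all admissible pairs are equivalent in the sense of \cite{S16}.

\vskip 2mm

Several ingredients have well-known models. The splitting is a vertex algebra version of Weinstein's theorem \cite{We} and of Losev's decomposition theorem \cite{Lo}, and it relies on the decoupling of free fields \cite{GS}. Conjugating a BRST charge to an abelian one is classical in the theory of constrained systems \cite{HT}. Formal versions of W-algebras appear in \cite{AKM,BN}, and our vanishing theorem follows the pattern of \cite{KW,AKM,GJ25}.

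\vskip 2mm

Section \ref{Sec:ex} contains two counterexamples. For $\g=\mathfrak{sl}_3$, Theorem \ref{Thm:A} fails without the inclusion $\g_{\geq1}\subset\m$. For $\g=\mathfrak{sp}_6$, Theorem \ref{Thm:B} fails in the presence of one summand with $q=p+2$, whatever the number of $\beta\gamma$-systems.

\section{Free vertex algebras and their deformations}\label{Sec:def}

\subsection{Expansion around a point}
A \emph{grading} of a vertex superalgebra will mean a $\Q$-grading $\Delta$ such that $\Delta(a_{(n)}b)=\Delta(a)+\Delta(b)-n-1$. Its values are called weights, and they may be negative. Products are normally ordered from the right.

\begin{definition}
A vertex superalgebra $X$ is \emph{free} if it has a grading $\Delta^{\rm st}$ and finitely many homogeneous generators $u_i$ such that
\begin{itemize}
\item $\Delta^{\rm st}(u_i)\geq0$, with strict inequality if $u_i$ is even,
\item the ordered monomials $\partial^{n_1}u_{i_1}\cdots\partial^{n_l}u_{i_l}$, with no odd factor repeated, form a basis of $X$.
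\end{itemize}
We call $\Delta^{\rm st}$ the \emph{standard weight}. Its eigenspaces are finite dimensional.
\end{definition}

Let $F^sX$ be the span of the ordered monomials with at least $s$ derivatives. This is Li's filtration \cite{Li}. The graded object $\gr_FX$ is the superalgebra of differential polynomials in the $u_i$, and $R_X=X/F^1X$ is a polynomial Poisson superalgebra with bracket $\{a,b\}=a_{(0)}b$.

\begin{definition}
Let $\Delta$ be another grading of $X$ for which the $u_i$ are homogeneous. A \emph{base point} for $\Delta$ is a point $\xi\in\Spec R_X$ such that $u_i(\xi)=0$ whenever $\Delta(u_i)\neq0$. We put $\bar u_i=u_i-u_i(\xi)$ and
\[
E=\operatorname{Span}_\C\{\bar u_i\},\qquad\omega(u,v)=\{u,v\}(\xi).
\]
The \emph{order} of $\partial^{n_1}\bar u_{i_1}\cdots\partial^{n_l}\bar u_{i_l}$ is $l+2\sum_j n_j$. We denote by $O^sX$ the span of the ordered monomials of order at least $s$.
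\end{definition}

The form $\omega$ pairs weight $\delta$ with weight $1-\delta$. For any graded superspace $E$ with such a form, let $\cB(E)$ be the vertex superalgebra freely generated by $E$ with $[u_\lambda v]=\omega(u,v)$. If $E$ is even and symplectic, it is a product of $\beta\gamma$-systems. The negative modes of $E$ supercommute, so we identify $\cB(E)$, as a $\C[\partial]$-module, with the differential polynomials on $E$.

\begin{lemma}\label{Lem:order}
We have $(O^sX)_{(n)}O^{s'}X\subset O^{s+s'-2n-2}X$, and $\gr_OX\simeq\cB(E)$.
\end{lemma}

\begin{proof}
For $u\in E$, give the mode $u_{(n)}$ the order $-2n-1$. The $n$-th mode of a monomial of order $s$ is a locally finite sum of products of modes of the same generators, each of total order $s-2n-2$. Hence, for generators $u,v$, every term on the right of
\[
[u_{(m)},v_{(n)}]=\textstyle\sum_{j\geq0}\binom mj(u_{(j)}v)_{(m+n-j)}
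\]
has order at least that of $u_{(m)}v_{(n)}$. Equality holds only for the constant term $\omega(u,v)$ of $u_{(0)}v$. Moreover, the sum of the standard weights of the generators involved drops by at least $1$.

By induction on this sum, a product of modes of total order $s$ applied to the vacuum lies in $O^sX$, and modulo $O^{s+1}X$ it can be reordered with the relations of $\cB(E)$. Both claims follow.
\end{proof}

\begin{definition}
A \emph{deformation} of $\cB(E)$ is a sequence $(X_r)_{r\geq1}$ of vertex superalgebras over $\C[\eps]/(\eps^r)$, free as modules, with $X_{r+1}/\eps^rX_{r+1}=X_r$ and $X_1=\cB(E)$. We require that the weight and the order on $\cB(E)$ extend to compatible bigradings of the $X_r$. Here $\eps$ has weight $0$ and order $-1$, and the $n$-th product has order $-2n-2$. An isomorphism of deformations is a compatible sequence of bigraded isomorphisms.
\end{definition}

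Let $X$ be free with a base point. Multiply the $n$-th product of $X[\eps^{\pm1}]$ by $\eps^{2n+2}$. This gives again a vertex superalgebra, since it amounts to rescaling the formal variable. By Lemma \ref{Lem:order},
\[
\Rees X=\textstyle\bigoplus_{s\in\Z}\eps^{-s}O^sX
\]
is the $\C[\eps]$-subalgebra generated by $\eps^{-1}E$. The quotients $\Rees X/(\eps^r)$ form a deformation of $\cB(E)$, which we denote by $\widehat X$. Note that $\Rees X/(\eps-1)=X$.

\begin{lemma}\label{Lem:positive}
Suppose that $\Delta$ is positive on the generators of $X$ and of $X'$. If $\widehat X\simeq\widehat{X'}$, then $X\simeq X'$ as $\Delta$-graded vertex superalgebras.
\end{lemma}

\begin{proof}
The weight space $X_\delta$ is finite dimensional. The component of $\eps^r\Rees X$ of weight $\delta$ and order $s$ is $\eps^{-s}O^{s+r}X_\delta$, which vanishes for large $r$. So an isomorphism of deformations induces an isomorphism $\Rees X\simeq\Rees X'$, and we set $\eps=1$.
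\end{proof}

\subsection{Splitting off a $\beta\gamma$-system}

\begin{proposition}\label{Prop:Darboux}
Let $(X_r)$ be a deformation of $\cB(E)$ with $E$ even, and let $E_0\subset E$ be a graded symplectic subspace. The inclusion $\cB(E_0)\subset\cB(E)$ lifts to compatible bigraded embeddings $\cB(E_0)\to X_r$. For any such lift we have
\[
X_r=\cB(E_0)\otimes X'_r,
\]
where the commutants $X'_r$ form a deformation of $\cB(E_0^\perp)$.
\end{proposition}

\begin{proof}
Choose homogeneous bases of $E_0$ with $\omega(u_i,u^j)=\delta_i^j$. On $\cB(E)$, the operator $D_i(\lambda)=[u_i{}_\lambda\,\cdot\,]$ is $\sum_n\lambda^n\,\partial/\partial(\partial^nu^i)$. Suppose that we have homogeneous lifts $\tilde u_i\in X_{r+1}$ with
\[
[\tilde u_i{}_\lambda\tilde u_j]=\omega(u_i,u_j)+\eps^rR_{ij}(\lambda),\qquad R_{ij}(\lambda)\in\cB(E)[\lambda].
\]
Skew-symmetry gives $R_{ij}(\lambda)=-R_{ji}(-\lambda-\partial)$, and the Jacobi identity gives
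\begin{equation}\label{Eqn:closed}
D_i(\lambda)R_{jl}(\mu)-D_j(\mu)R_{il}(\lambda)+D_l(-\lambda-\mu-\partial)R_{ij}(\lambda)=0.
\end{equation}
In both formulas $\partial$ is moved to the left. Replacing $\tilde u_j$ by $\tilde u_j-\eps^ra_j$ subtracts from $R_{jl}(\mu)$ the element
\[
(\delta a)_{jl}(\mu)=D_j(\mu)a_l-D_l(-\mu-\partial)a_j.
\]

We solve $\delta a=R$ with the homotopy of the variational complex (cf. \cite{BDK}). For a family of polynomials $P_i(\lambda)=\sum_nP_{i,n}\lambda^n$, put $\iota P=\sum_{i,n}(\partial^nu^i)P_{i,n}$. Let $a'_l$ be the image under $\iota$ of the family $(R_{il}(\lambda))_i$, and let $\mathcal N$ count the factors $\partial^nu^i$ in a monomial. Under $\iota$, the three terms of \eqref{Eqn:closed} become
\[
\mathcal NR_{jl}(\mu),\qquad R_{jl}(\mu)-D_j(\mu)a'_l,\qquad D_l(-\mu-\partial)a'_j-R_{lj}(-\mu-\partial).
\]
Hence $\delta a'=(\mathcal N+2)R$. Since $\delta$ lowers $\mathcal N$ by one, $a=(\mathcal N+1)^{-1}a'$ solves $\delta a=R$. The correction $\eps^ra_j$ has the same bidegree as $u_j$, so the lift exists by induction on $r$.

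The nonnegative modes of a lift of $E_0$ commute with each other, and almost all of them kill a given vector. They act locally nilpotently on $X_1$, hence on $X_r$ by induction. A module over the Weyl algebra of modes with these properties is the tensor product of the Fock module and the joint kernel of the nonnegative modes. This gives $X_r=\cB(E_0)\otimes X'_r$. In particular $X'_r$ is free over $\C[\eps]/(\eps^r)$. Reducing the decomposition modulo powers of $\eps$ shows that $X'_{r+1}/(\eps^r)=X'_r$, and clearly $X'_1=\cB(E_0^\perp)$.
\end{proof}

\section{Drinfeld--Sokolov reductions for admissible pairs}\label{Sec:red}

In order to cover iterated reductions, we reduce algebras which are more general than $V^k(\g)$. Let $\cA$ be a purely even free vertex algebra whose generators span $\fa\oplus E'$. Here $\fa$ is a reductive Lie algebra of fields of standard weight $1$, with
\[
[a_\lambda a']=[a,a']+\lambda\,\kappa(a,a')
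\]
for an invariant form $\kappa$. We fix a nondegenerate invariant form $(\,|\,)$ on $\fa$, a $\Q$-grading of $\fa$ given by $\ad x$ with $x\in\fa$, an element $f\in\fa_{-1}$ and an admissible pair $(\m,\n)$ in $\fa$. We assume that
\begin{enumerate}
\item[(A-5)] $[\n,\n]\subset\m$,
\item[(A-6)] the generators are eigenvectors of $x_{(0)}$, and the grading $\Delta_x=\Delta^{\rm st}-x_{(0)}$ is positive on $E'$.
\end{enumerate}

\subsection{Generalized W-algebras}
By (A-2)--(A-4), the images of $\m$ and $\n$ in $\fa/\fa^f$ are the orthogonals of each other for the symplectic form $\chi([\,\cdot\,,\cdot\,])$. So $\n/\m$ is symplectic. Let
\[
X=\cA\otimes\cB(\n/\m),\qquad[\Phi_a{}_\lambda\Phi_{a'}]=-\chi([a,a']),
\]
where $\Phi_a$ is the generator attached to the class of $a\in\n$. Since $\kappa(\n,\n)=0$, the fields $\mu(a)=a+\Phi_a-\chi(a)$ satisfy $[\mu(a)_\lambda\mu(a')]=\mu([a,a'])$.

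Choose a homogeneous basis $n_i$ of $\n$, with $[n_i,n_j]=\sum_lt_{ij}^ln_l$, and write $\mu_i=\mu(n_i)$. Let $\Gh$ be generated by odd fields $b_i$ and $c^i$, of ghost numbers $-1$ and $1$, with $[b_i{}_\lambda c^j]=\delta_i^j$. The \emph{BRST charge} is
\begin{equation}\label{Eqn:Q}
Q=\textstyle\sum_ic^i\mu_i-\frac12\sum_{i,j,l}t_{ij}^l\,c^ic^jb_l\ \in\ \cC=X\otimes\Gh.
\end{equation}
As $\n$ is nilpotent, the usual computation \cite{KRW} gives $[Q_\lambda Q]=0$. The differential $d=Q_{(0)}$ satisfies
\begin{equation}\label{Eqn:db}
db_i=\mu_i-\textstyle\sum_{j,l}t_{ij}^lc^jb_l,\qquad[db_i{}_\lambda b_j]=\sum_lt_{ij}^lb_l .
\end{equation}

\begin{definition}
The \emph{generalized W-algebra} of these data is $\cW=H^0(\cC,d)$. For $\cA=V^k(\g)$ we denote it by $\cW^k(\m,\n)$. If $2x$ is the neutral element of an $\mathfrak{sl}_2$-triple containing $f$, we call $(\fa_{\geq1},\fa_{>0})$ the \emph{Dynkin pair}. In this case $\cW$ is the usual reduction $H_f(\cA)$.
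\end{definition}

If $n_i$ has degree $j$, we give $\Phi_{n_i}$ and $b_i$ the $\Delta_x$-weight $1-j$, and $c^i$ the $\Delta_x$-weight $j$. Then $\Delta_x(Q)=1$, so $d$ preserves $\Delta_x$. We give $\Phi_a$, $b_i$ and $c^i$ the standard weights $\frac12$, $1$ and $0$. Then $\cC$ is free and $d$ does not increase the standard weight.

\subsection{Canonical forms and generators}
Let $P\subset\Spec R_X$ be defined by the equations $\mu_i=0$, and let $\mathfrak c$ be a graded complement of $\n$ in $\fa$. Then $\C[P]$ is the polynomial algebra on $\mathfrak c\oplus E'\oplus\n/\m$. By (A-1) and (A-6), all these variables have positive $\Delta_x$-weight. The derivations $\{\mu_i,\cdot\,\}$ of $\C[P]$ lower the weight, so they integrate to an action on $P$ of the unipotent group $N$ with Lie algebra $\n$.

The next lemma is our version of the canonical form of \cite{DS,CS}. For $\cA=V^k(\g)$, see also \cite{GG,S16}.

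\begin{lemma}\label{Lem:can}
There is a graded linear subspace $S\subset P$ such that the action map $N\times S\to P$ is an isomorphism. Hence $\C[P]^N$ is a polynomial algebra on homogeneous elements $w_\alpha$ of positive weight.
\end{lemma}

\begin{proof}
For $a\in\n$ and $v\in\fa$, the value of $\{\mu(a),v\}$ at the origin of $P$ is $\chi([a,v])$. By (A-3), the tangent map $\n\to T_0P$ is injective. Let $S$ be a graded complement of its image. In exponential coordinates, the action map is a homogeneous polynomial map between positively graded vector spaces, and its linear part is invertible. Its component of weight $\delta$ is this linear part plus a polynomial in variables of weight less than $\delta$. We can therefore invert it by induction on $\delta$.
\end{proof}

\begin{proposition}\label{Prop:gen}
We have $H^i(\cC,d)=0$ for $i\neq0$. The vertex algebra $\cW$ is free, with standard weight $\Delta_x$. It is freely generated by the classes of cocycles $W_\alpha$ whose images in $R_\cC$ restrict to $w_\alpha$ on $P$, when the ghosts are set to zero.
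\end{proposition}

\begin{proof}
Let $\cC_{\leq\delta}$ be the finite dimensional subcomplex of standard weight at most $\delta$. By \eqref{Eqn:db}, the substitution $n_i\mapsto db_i$ defines an automorphism of the differential superalgebra $\gr_F\cC$ which preserves each $\gr_F\cC_{\leq\delta}$. So we may replace the generators $n_i$ by $db_i$, and write the factors $\partial^nb_i$ and $\partial^ndb_i$ on the left. We obtain a basis of $\cC$ which is adapted to $F$ and to the subspaces $\cC_{\leq\delta}$. Call a basis element \emph{reduced} if it involves only $\mathfrak c$, $E'$, the $\Phi_a$ and the $c^i$.

By \eqref{Eqn:db}, the negative modes of the $b_i$ and $db_i$ span a differential graded Lie superalgebra $\fr$. It is acyclic, so $H(U(\fr))=\C$ by symmetrization. Our basis shows that $\cC$ is a free $U(\fr)$-module on the reduced monomials. Put $\overline\cC=\cC/\fr\,\cC$.

The subcomplexes $U(\fr)\cC_{\leq\delta}$ exhaust $\cC$. If $v$ is reduced of standard weight $\delta$, then modulo $U(\fr)\cC_{<\delta}$ the element $dv$ is a combination of reduced monomials of standard weight $\delta$. Hence each successive quotient is the tensor product of the complex $U(\fr)$ with the corresponding subquotient of $\overline\cC$. By induction on $\delta$ and passage to the union, $\cC\to\overline\cC$ is a quasi-isomorphism.

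The generators occurring in reduced monomials have positive $\Delta_x$-weight. So the $\Delta_x$-weight spaces of $\overline\cC$ are finite dimensional, and $F$ induces a finite filtration on each of them. The complex $\gr_F\overline\cC$ is the quotient of $\gr_F\cC$ by the differential ideal generated by the $b_i$ and $\mu_i$. It is therefore freely generated, as a differential superalgebra, by the Chevalley--Eilenberg complex $\C[P]\otimes\bigwedge\n^*$. By Lemma \ref{Lem:can}, the latter is the tensor product of $\C[w_\alpha]$ and the de Rham complex of the affine space $N$. If $\nu_i$ are coordinates on $N$, we get
\[
\gr_F\overline\cC=\C[\partial^nw_\alpha]\otimes\C[\partial^n\nu_i,\partial^nd\nu_i].
\]
Its cohomology is $\C[\partial^nw_\alpha]$, in degree $0$. It follows that $H^i(\cC)=0$ for $i\neq0$ and that $\gr_FH^0(\overline\cC)=\C[\partial^nw_\alpha]$.

Choose homogeneous cocycles $W_\alpha\in\cC$ whose images in $\overline\cC$ have symbols $w_\alpha$. The map $\gr_F\cC\to\gr_F\overline\cC$ is a morphism of differential superalgebras. Thus the ordered monomials in the $\partial^nW_\alpha$ have as symbols the monomials in the $\partial^nw_\alpha$, and they form a basis of $\cW$.
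\end{proof}

\section{Dressing of the BRST charge}\label{Sec:dress}

\subsection{An odd operator with semisimple square}
Let $(X_r)$ be a deformation of $\cB(E)$ with $E$ even, and let $Z$ be the radical of $\omega$. Let $L\subset E$ be a graded isotropic subspace with $L\cap Z=0$. Choose a homogeneous basis $\beta_i$ of $L$, and homogeneous $\gamma^i\in E$ with $\omega(\beta_i,\gamma^j)=\delta_i^j$ and $\omega(\gamma^i,\gamma^j)=0$. These elements span a symplectic subspace $E_0$.

We add ghosts $b_i$ and $c^i$ of order $1$, with the same weights as $\beta_i$ and $\gamma^i$, and we put $\cC_r=X_r\otimes\Gh$. The zero mode $d_0$ of
\[
Q_0=\textstyle\sum_ic^i\beta_i\in\cC_1
\]
is the derivation of the superalgebra of differential polynomials $\cC_1$ which sends $b_i$ to $\beta_i$ and $\gamma^i$ to $c^i$, and kills $\beta_i$, $c^i$ and $E_0^\perp$. Let $h$ be the odd derivation of the same superalgebra which commutes with $\partial$, sends $\beta_i$ to $b_i$ and $c^i$ to $\gamma^i$, and kills $b_i$, $\gamma^i$ and $E_0^\perp$. We set
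\[
\Lambda=d_0+h.
\]
Its square $\Lambda^2=d_0h+hd_0$ counts the factors $\beta,\gamma,b,c$ in a monomial. It is therefore semisimple:
\begin{equation}\label{Eqn:ss}
\cC_1=\ker\Lambda^2\oplus\operatorname{im}\Lambda^2,\qquad\ker\Lambda^2=\cB(E_0^\perp)\simeq H(\cC_1,d_0).
\end{equation}

We write $\smallint a$ for the class of $a$ in $\cC_r/\partial\cC_r$. This space is a Lie superalgebra for the $0$-th product, and it acts on $\cC_r$ by derivations.

\begin{definition}
A \emph{charge} for $L$ is a compatible sequence of elements $Q\in\cC_r$, of ghost number $1$, weight $1$ and order $2$, such that $Q\equiv Q_0$ modulo $\eps$ and $[\smallint Q,\smallint Q]=0$.
\end{definition}

\begin{lemma}\label{Lem:dress}
Let $Q$ and $Q'$ be two charges for $L$. There is an automorphism of $(\cC_r)$ which preserves the ghost number, is the identity modulo $\eps$, and sends $\smallint Q$ to $\smallint Q'$.
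\end{lemma}

\begin{proof}
The kernel of $\partial$ on $\cC_1$ is spanned by the vacuum. So $\partial$ is injective modulo $\eps$ on the quotient of $\cC_r$ by the multiples of the vacuum, and its cokernel $\cC_r/\partial\cC_r$ is free over $\C[\eps]/(\eps^r)$.

Suppose that $\smallint Q=\smallint Q'+\eps^rU$ in $\cC_{r+1}/\partial\cC_{r+1}$, with $r\geq1$ and $U\in\cC_1/\partial\cC_1$. Comparing the squares of the two sides gives $d_0U=0$. Since $\ker\Lambda^2$ lies in ghost number $0$, the operator $\Lambda^2$ is invertible in ghost number $1$, and
\[
T=h\,\Lambda^{-2}U
\]
satisfies $d_0T=U$. The element $\eps^rT$ has ghost number $0$, weight $1$ and order $2$. Lift it homogeneously to all levels. Then $e^{\ad\eps^rT}$ is an automorphism of $(\cC_r)$ which preserves all degrees, and
\[
e^{\ad\eps^rT}\smallint Q\equiv\smallint Q'+\eps^r(U-d_0T)=\smallint Q'\pmod{\eps^{r+1}}.
\]
The product of these automorphisms for $r=1,2,\dots$ is finite at each level and has the required properties.
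\end{proof}

\begin{corollary}\label{Cor:coh}
Let $Q$ be a charge for $L$, and let $X'_r$ be the commutant of any lift of $\cB(E_0)$. There are compatible isomorphisms $H(\cC_r,Q_{(0)})\simeq X'_r$, which reduce to \eqref{Eqn:ss} for $r=1$.
\end{corollary}

\begin{proof}
If $\tilde\beta_i$ is the lift of $\beta_i$, then $Q'=\sum_ic^i\tilde\beta_i$ is a charge. By Proposition \ref{Prop:Darboux}, $\cC_r=X'_r\otimes\big(\cB(E_0)\otimes\Gh\big)$. The differential $Q'_{(0)}$ acts on the second factor only, where its cohomology is $\C$. We conclude by Lemma \ref{Lem:dress}.
\end{proof}

\begin{definition}
Let $E_0$ be a graded complement of $Z$ in $E$. The \emph{core} of $(X_r)$ is the deformation of $\cB(Z)$ formed by the commutants of a lift of $\cB(E_0)$.
\end{definition}

\begin{proposition}\label{Prop:core}
The core does not depend on $E_0$ or on the lift, up to an isomorphism which is the identity on $\cB(Z)$. It does not change when $(X_r)$ is tensored with $\beta\gamma$-systems.
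\end{proposition}

\begin{proof}
Any other complement is the graph of a graded map $\sigma:E_0\to Z$. With dual bases as in Proposition \ref{Prop:Darboux}, the element $-\sum_i\sigma(u_i)u^i$ has weight $1$ and order $2$. Its zero mode is $\sigma$ on $E_0$ and $0$ on $Z$, so it is locally nilpotent on $\cB(E)$. The zero mode of a homogeneous lift is then locally nilpotent on each $X_r$. Its exponential is an automorphism which, modulo $\eps$, fixes $Z$ and sends $E_0$ to the graph of $\sigma$.

We may therefore fix $E_0$. Choose a graded Lagrangian $L\subset E_0$. Any lift of $\cB(E_0)$ provides a charge for $L$. By Corollary \ref{Cor:coh}, the commutants of all lifts are isomorphic to the cohomology of this one charge. For the last claim, we include the extra $\beta\gamma$-systems in the lift.
\end{proof}

\subsection{Reduction preserves the core}
We return to the setting of Section \ref{Sec:red}. Let $y\in\fa$ be a second grading element, with $[y,x]=0$ and $[y,f]=-f$, such that $\m$, $\n$ and $E'$ are graded by $y$. Define $\Delta_y$ on $\cC$ by the same rules as $\Delta_x$. No positivity is assumed for $\Delta_y$. We have $\Delta_y(Q)=1$, and all choices in Section \ref{Sec:red} can be made homogeneous for both gradings.

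Let $\xi\in P$ be a base point of $X$ for $\Delta_y$. It determines base points of $\cA$, $\cC$ and $\cW$. We use these points and the grading $\Delta_y$ to form deformations.

\begin{theorem}\label{Thm:split}
There is a graded symplectic space $E_0$ of dimension $2\dim\n$ such that $\widehat X\simeq\cB(E_0)\otimes\widehat\cW$. Consequently
\[
\core\widehat\cW\simeq\core\widehat\cA .
\]
Modulo $\eps$, this isomorphism is induced by taking linear parts of cocycles at $\xi$.
\end{theorem}

\begin{proof}
The $\mu_i$ vanish at $\xi$. Let $\beta_i\in E$ be their linear parts, and let $L$ be the span of the $\beta_i$. It is isotropic because the $\mu_i$ span a Lie algebra. It meets the radical trivially because $N$ acts freely on $P$. By \eqref{Eqn:Q}, the element $\eps^{-2}Q\in\Rees\cC$ defines a charge for $L$, and its zero mode is $d$. By Proposition \ref{Prop:Darboux} and Corollary \ref{Cor:coh},
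\[
X_r\simeq\cB(E_0)\otimes H^0(\cC_r,d),
\]
and $H^0(\cC_r,d)$ is free over $\C[\eps]/(\eps^r)$, with reduction $\cB(E_0^\perp)$.

It remains to identify the last factor. Since $H^{-1}(\cC_1)=0$, multiplication by $\eps$ is injective on $H^0(\Rees\cC)$. So this algebra embeds in $\cW[\eps^{\pm1}]$. Its image contains the elements $\eps^{-1}(W_\alpha-w_\alpha(\xi))$, hence it contains $\Rees\cW$. We obtain compatible morphisms
\begin{equation}\label{Eqn:compare}
\Rees\cW/(\eps^r)\longrightarrow H^0(\cC_r,d).
\end{equation}
The linear part of $W_\alpha$ at $\xi$ is $d_0$-closed, so it lies in $L^\perp$. Its image in $E/L=T^*_\xi P$ is the differential of $w_\alpha$. By Lemma \ref{Lem:can}, these differentials are linearly independent, and their number is $\dim P-\dim N=\dim L^\perp/L$. So they form a basis of $L^\perp/L\simeq E_0^\perp$, and \eqref{Eqn:compare} is bijective for $r=1$. Both sides are free, so it is bijective for all $r$.

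Finally, $\widehat X=\widehat\cA\otimes\cB(\n/\m)$, and the claim on cores follows from Proposition \ref{Prop:core}.
\end{proof}

\subsection{Admissible pairs}
We now take $\cA=V^k(\g)$. Let $y$ define a grading of $\g$ for which some admissible pair exists. By (A-1) and (A-3),
\begin{equation}\label{Eqn:pos}
\text{the eigenvalues of $\ad y$ on $\g^f$ are less than $1$.}
\end{equation}
We call a pair \emph{$y$-compatible} if it is graded by $y$ and admissible for some grading element $x$ which commutes with $y$.

\begin{proposition}\label{Prop:pairs}
The algebras $\cW^k(\m,\n)$ attached to the $y$-compatible pairs which satisfy {\rm(A-5)} are all isomorphic as $\Delta_y$-graded vertex algebras.
\end{proposition}

\begin{proof}
Apply Theorem \ref{Thm:split} at the origin of $P$. The base point of $V^k(\g)$ is then $\chi$, and the radical of $E=\g\oplus\n/\m$ is $\g^f$. By (A-4) we have $\dim E_0^\perp=\dim\g^f$, so $E_0^\perp$ is the radical. Hence the deformation attached to $\cW^k(\m,\n)$ is the core of $\widehat{V^k(\g)}$, which depends only on $k$, $f$ and $y$. Its generators have the $\Delta_y$-weights of $\g^f$, and these are positive by \eqref{Eqn:pos}. Lemma \ref{Lem:positive} finishes the proof.
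\end{proof}

To pass to finite W-algebras, we use the twisted Zhu algebra of a graded vertex superalgebra $V$ \cite[Sections 2 and 3]{DK}. Put $a*_nb=\sum_{j\geq0}\binom{\Delta(a)}{j}a_{(n+j)}b$. Then $\operatorname{Zhu}V=V/(V*_{-2}V)$ is an associative superalgebra for $*_{-1}$. Its supercommutator is induced by $\sum_j\binom{\Delta(a)-1}{j}a_{(j)}b$. If $V$ is generated by finitely many fields of positive standard weight, whose ordered monomials form a basis, then the ordered monomials in their classes form a basis of $\operatorname{Zhu}V$.

\begin{lemma}\label{Lem:Zhu}
Let $(\m,\m)$ be $y$-compatible. The Zhu algebra of $\cW^0(\m,\m)$ for the grading $\Delta_y$ is isomorphic to $U(\m,\m)$.
\end{lemma}

\begin{proof}
The facts just recalled apply to $\cC$, since we may give all ghosts the standard weight $\frac12$. At level $0$ they give $\operatorname{Zhu}\cC=U(\g)\otimes\mathrm{Cl}(\m\oplus\m^*)$. The factors in each term of \eqref{Eqn:Q} supercommute, because $t_{ij}^l=0$ for $l\in\{i,j\}$. So the class $\overline Q$ of $Q$ is given by the same formula. As $\Delta_y(Q)=1$, the differential $d$ induces $\ad\overline Q$.

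As in \cite{KS}, $\operatorname{Zhu}\cC$ acts on $(U(\g)/I_\m)\otimes\bigwedge\m^*$, and the kernel of $\overline Q$ in degree $0$ is $U(\m,\m)$. A cocycle of ghost number $0$ preserves this kernel and commutes with the right action of $U(\m,\m)$. A coboundary acts on it by zero. Evaluation at $1$ thus gives a morphism of algebras
\[
\rho:\operatorname{Zhu}\cW^0(\m,\m)\to U(\m,\m).
\]

Filter $\operatorname{Zhu}\cC$ and $U(\g)/I_\m$ by giving each generator its $\Delta_x$-weight. This is the Kazhdan filtration. On $U(\g)/I_\m$ it is nonnegative, with associated graded algebra $\C[P]$, and $\gr U(\m,\m)\subset\C[P]^N$. The class of $\partial a$ is a multiple of the class of $a$, and $a*_{-1}b-a_{(-1)}b$ has lower $\Delta_x$-weight than $a_{(-1)}b$. Hence $\rho(W_\alpha)$ has symbol $w_\alpha$. By Lemma \ref{Lem:can}, the ordered monomials in the $\rho(W_\alpha)$ form a basis of $U(\m,\m)$. So $\rho$ sends a basis to a basis.
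\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:A}]
Let $(\m,\n)$ be admissible for the grading given by $y$. By the graded Jacobson--Morozov theorem, $f$ lies in an $\mathfrak{sl}_2$-triple whose neutral element $2x$ commutes with $y$. The Dynkin pair of $x$ is $y$-compatible, so (2) follows from Proposition \ref{Prop:pairs}.

For (1), let $\mathfrak l\subset\n_{1/2}$ be the preimage of a Lagrangian subspace of $\n_{1/2}/\m_{1/2}$, and put
\[
\m'=\m+\mathfrak l+\n_{>1/2}.
\]
Since $[\n_{\geq1/2},\n_{\geq1/2}]\subset\g_{\geq1}\subset\m$, this is a subalgebra. It is admissible because $\m'/\m$ is Lagrangian in $\n/\m$. Sadaka \cite{S16} proved, following \cite{GG}, that two admissible pairs for one grading with $\m\subset\m'\subset\n'\subset\n$ define isomorphic algebras. Thus $U(\m,\n)\simeq U(\m',\m')$.

Apply the same construction to the Dynkin pair, with a $y$-stable Lagrangian. We get a $y$-compatible subalgebra $\m^\circ$, and $U(\m^\circ,\m^\circ)=U(\g,f)$ by definition. Proposition \ref{Prop:pairs} and Lemma \ref{Lem:Zhu} give $U(\m',\m')\simeq U(\m^\circ,\m^\circ)$.
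\end{proof}

\subsection{Iterated reductions}
Let $(e_i,2x_i,f_i)$, $i=1,2$, be commuting $\mathfrak{sl}_2$-triples. Put $f=f_1+f_2$ and $y=x_1+x_2$, and let $\fa$ be the centralizer of the first triple. We recall from \cite[Theorems 2.1 and 4.1]{KW} that the generators of $\cA=\cW^k(\g,f_1)$ are labelled by $\g^{f_1}$, a vector of $x_1$-degree $-j$ giving a field of standard weight $1+j$. The fields of weight $1$ form an affine algebra of $\fa$. The current attached to $a\in\fa$ is represented by $a$ plus terms which are quadratic in the ghosts or in the $\Phi$'s, and its zero mode is the natural action of $a$.

\begin{proof}[Proof of Theorem \ref{Thm:B}]
Let $E'$ be the span of the generators of $\cA$ of standard weight greater than $1$. A summand $\C^p\otimes\C^q$ with $p\geq2$ contributes $q$ of them. They have standard weight $(p+1)/2$, and their eigenvalues for $x_2$ range from $-(q-1)/2$ to $(q-1)/2$. Their smallest weight for $\Delta_y=\Delta^{\rm st}-(x_2)_{(0)}$ is
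\begin{equation}\label{Eqn:min}
1+\tfrac12(p-q)\geq\tfrac12 .
\end{equation}
So $\cA$ and the Dynkin pair of $f_2$ in $\fa$ satisfy (A-6). By Proposition \ref{Prop:gen}, the algebra $Y=H_{f_2}(\cA)$ is free, with generators of weights in $\frac12\Z_{>0}$. In weight $\frac12$, the coordinates of $N$ are as many as the fields $\Phi$. Hence the number of generators of $Y$ of weight $\frac12$ is the number of summands for which \eqref{Eqn:min} is an equality.

We apply Theorem \ref{Thm:split} twice. For the first reduction, we use the grading $\Delta_y$ and the point $\xi$ given by $a\mapsto(f|a)$ and $\Phi=0$. It lies in $P$, since $f_2$ is orthogonal to the elements of positive $x_1$-degree. At the induced base point of $\cA$, the current $a\in\fa$ takes the value $(f_2|a)$, and $E'$ vanishes because its weights are positive. This is the base point given by the origin of the second reduction. Therefore
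\[
\core\widehat Y\simeq\core\widehat\cA\simeq\core\widehat{V^k(\g)}\simeq\widehat{\cW^k(\g,f)},
\]
where the last isomorphism was obtained in the proof of Proposition \ref{Prop:pairs}.

The generators of $Y$ of weight at least $1$ lie in the radical of $\omega$. The radical has no component of weight $\frac12$, since $\cW^k(\g,f)$ has no generator of that weight. So $Y_{1/2}$ is a symplectic complement of the radical, of some even dimension $2\ell$. Proposition \ref{Prop:Darboux} now gives $\widehat Y\simeq\cB(Y_{1/2})\otimes\widehat{\cW^k(\g,f)}$, and Lemma \ref{Lem:positive} yields the required isomorphism.

If $\ell=0$, the weight $1$ spaces are spanned by generators, so on them the isomorphism equals its reduction modulo $\eps$. If $a$ centralizes both triples, the corresponding currents on the two sides both have linear part $a\in\g^f$. They are therefore identified, by the last claim of Theorem \ref{Thm:split}.
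\end{proof}

\begin{corollary}\label{Cor:BCD}
Let $\g=\g(V)$ be a simple orthogonal or symplectic Lie algebra, and let $V=V_0\oplus V_1\oplus\dots\oplus V_m$ be an orthogonal decomposition. For $i\geq1$, let $f_i\in\g(V_i)$ have all its Jordan blocks of size $\lambda_i$, with $\lambda_1\geq\dots\geq\lambda_m\geq2$. Then for every $k\in\C$
\[
\cW^k(\g,f_1+\dots+f_m)\simeq H_{f_m}\cdots H_{f_1}\big(V^k(\g)\big).
\]
\end{corollary}

Every nilpotent element of $\g$ has such a decomposition in which each $f_i$ has one or two Jordan blocks.

\begin{proof}
Let $V'=V_1\oplus\dots\oplus V_{i-1}$, and let $V''$ be its orthogonal. We apply Theorem \ref{Thm:B} to $f_1+\dots+f_{i-1}$ and $f_i$. In
\[
\g=\g(V')\oplus(V'\otimes V'')\oplus\g(V''),
\]
the first term has $q=1$, the second has $q\leq\lambda_i\leq p$, and the third has $p=1$. So the hypothesis holds with $\ell=0$. The later reductions only use currents which centralize both triples. These are identified by the isomorphism, and we conclude by induction on $i$.
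\end{proof}

\section{Examples: $\g=\mathfrak{sl}_3$ and $\g=\mathfrak{sp}_6$}\label{Sec:ex}

\subsection{A subalgebra which does not contain $\g_{\geq1}$}
Let $\g=\mathfrak{sl}_3$, with the trace form and the principal grading, and let
\[
f=E_{21},\qquad\m=\n=\operatorname{Span}_\C\{E_{12}+E_{23},\,E_{13}\}.
\]
This subalgebra is abelian and graded. We have $[f,E_{12}+E_{23}]=E_{22}-E_{11}$ and $[f,E_{13}]=E_{23}$. So (A-1)--(A-4) hold, except for the inclusion $\g_{\geq1}\subset\m$.

\begin{proposition}
The algebra $U(\m,\m)$ is not isomorphic to $U(\g,f)$.
\end{proposition}

\begin{proof}
The element $u=E_{12}-E_{23}$ defines an element of $U(\m,\m)$, since $[u,\m]=\C E_{13}$ and $\chi(E_{13})=0$. The twisted action of $\g$ on the big cell of $\mathbb P^2$ gives a one-parameter family of module structures on $\C[s,t]e^s$, with
\[
E_{12}=\partial_s,\qquad E_{13}=\partial_t,\qquad E_{23}=s\,\partial_t.
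\]
The Casimir element takes infinitely many values on this family. In each module, the vectors on which $\m$ acts by $\chi$ form the line $\C e^s$. We obtain infinitely many characters of $U(\m,\m)$ with $u\mapsto1$.

The diagram automorphism which exchanges $E_{12}$ and $E_{23}$ preserves $I_\m$. So there are also infinitely many characters with $u\mapsto-1$. This is impossible in $U(\g,f)$, whose largest commutative quotient is a polynomial algebra in one variable \cite[Theorem 3.3]{P10}.
\end{proof}

\subsection{An iterated reduction in increasing order}
Let $\g=\mathfrak{sp}(\C^2\oplus\C^4)$, and let $f_1$ and $f_2$ be principal in $\mathfrak{sp}_2$ and $\mathfrak{sp}_4$. The only summand which violates the hypothesis of Theorem \ref{Thm:B} is $\C^2\otimes\C^4$. By Corollary \ref{Cor:BCD}, reducing first by $f_2$ and then by $f_1$ gives $\cW^k(\g,f_1+f_2)$. The other order behaves differently.

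\begin{proposition}
For all $k\in\C$ and $\ell\geq0$, the algebra $Y=H_{f_2}(\cW^k(\g,f_1))$ is not isomorphic to $\cW^k(\g,f_1+f_2)\otimes(\beta\gamma)^{\otimes\ell}$.
\end{proposition}

\begin{proof}
By \cite{A}, the associated variety of a Drinfeld--Sokolov reduction is the Hamiltonian reduction of the associated variety. For $Y$, we reduce the Slodowy slice $f_1+\g^{e_1}$, of codimension $6$ in $\g$, by a free action of a group of dimension $4$. The result has dimension $7$, whereas the slice of $f_1+f_2$ has dimension $5$. This excludes $\ell=0$.

Let $v\in\g^{e_1}$ be the product of the highest vector of $\C^2$ and the lowest vector of $\C^4$. The points $z=f_1+f_2+tv$ satisfy the constraints of the second reduction, and the reduced Poisson structure has rank $\dim[\g,z]-14$ at the image of $z$. The operator $z$ lowers the eigenvalues of $x_1+x_2$ on $\C^6$ by one. So $z^3=f_2^3+t^2\,vf_1v$, and both $f_2^3$ and $vf_1v$ are nonzero multiples of the map from the highest to the lowest weight line of $\C^4$.

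Choose $t$ with $z^3=0$. Then $z$ lies in the closure of the orbit of type $(3,3)$, which has dimension $14$. The reduced Poisson structure therefore vanishes at the image of $z$. A $\beta\gamma$-system in $Y$ would give two functions whose bracket is $1$, so $\ell\geq1$ is excluded as well.
\end{proof}

\end{document}
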